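# A short proof of Hoang's cases of the Hikita conjecture for classical Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang's main theorem identifies the cohomology of certain Springer fibres of types B, C and D with the coordinate ring of the intersection of a nilpotent orbit closure and a Cartan subalgebra. We give a short proof. The evident equations of the intersection generate the annihilator of a single irreducible space of Vandermonde products, and the degree of these products is the dimension of the Springer fibre. The theorem then follows because the top power of an ample class is nonzero. The proof also covers an infinite family outside Hoang's list.

## 1. The theorem

Let $G$ be $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$ over $\mathbb C$, with Lie algebra $\mathfrak g$, diagonal torus $T$, Cartan subalgebra $\mathfrak h$ and Weyl group $W$. For a Levi subalgebra $\mathfrak l\supset\mathfrak h$, let $\mathbb O=\operatorname{Ind}_{\mathfrak l}^{\mathfrak g}\{0\}$, and let $e^\vee$ be a regular nilpotent element of the dual Levi subalgebra $\mathfrak l^\vee\subset\mathfrak g^\vee$. Let $\mathcal B$ be the flag variety of $\mathfrak g^\vee$, and $Y\subset\mathcal B$ the Springer fibre of $e^\vee$. Cohomology has complex coefficients.

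Diagonal coordinates identify both $\mathfrak h$ and $\mathfrak h^\vee$ with $\mathbb C^n$. Put $S=\mathbb C[y_1,\dots,y_n]$. Chern classes of line bundles give a degree-doubling homomorphism
$$\beta:S\twoheadrightarrow H^*(\mathcal B)\longrightarrow H^*(Y).$$
Let $K=\ker\beta$, and let $I\subset S$ be the ideal of the scheme-theoretic intersection $\overline{\mathbb O}\cap\mathfrak h$.

Fix integers $k\ge l\ge0$ and $a\ge0$ with $n=k+l+a$, and put $\varepsilon=\min(a,1)$. We take
$$\mathfrak l=\mathfrak g(a)\times\mathfrak{gl}_2^{\,l}\times\mathfrak{gl}_1^{\,k-l},$$
where $\mathfrak g(a)$ has rank $a$ and the same type as $\mathfrak g$. We consider the following cases.

| Case | $\mathfrak g$ | Condition | Jordan type of $\mathbb O$ | Jordan type of $e^\vee$ |
|---|---|---|---|---|
| C | $\mathfrak{sp}_{2n}$ | $a=0$ | $(2k,2l)$ | $(2^{2l},1^{2k-2l+1})$ |
| B | $\mathfrak{so}_{2n+1}$ | $a=1$; or $a\ge2$, $l=0$ | $(2k+1,2l+1,1^{2a-1})$ | $(2a,2^{2l},1^{2k-2l})$ |
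| D | $\mathfrak{so}_{2n}$ | $a\ge1$ | $(2k+1,2l+1,1^{2a-2})$ | $(2a-1,2^{2l},1^{2k-2l+1})$ |
| D₀ | $\mathfrak{so}_{2n}$ | $a=0$, $k=l$ | $(2l,2l)$ | $(2^{2l})$ |

In case D₀ either conjugacy class of $\mathfrak l$ is allowed.

Let $J=J(k,l,a)\subset S$ be the ideal generated by

- the power sums $p_{2r}=\sum_i y_i^{2r}$ for $r\ge1$;
- the powers $y_i^{2k+\varepsilon}$;
- the squarefree monomials of degree $k+l+1$ (there are none if $a=0$).

**Theorem 1.** *In all four cases $\beta$ is surjective and $K=I$. Thus $\beta$ induces a $W$-equivariant isomorphism of graded algebras*
$$\mathbb C[\overline{\mathbb O}\cap\mathfrak h]\;\cong\;H^*(Y).$$
*In cases B, C and D we also have $I=J$.*

We check in §3 that $\overline{\mathbb O}$ is normal and that $\mathbb O$ is birationally induced from $\mathfrak l$. The left side is therefore the coordinate ring of the fixed-point scheme $(\operatorname{Spec}\mathbb C[\mathbb O])^T$, and Theorem 1 is the Hikita conjecture [Hi] for these pairs.

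### Previous results

The type A analogue is due to De Concini and Procesi [DP], with further proofs by Tanisaki [T] and Garsia and Procesi [GP]. Hoang, Krylov and Matvieievskyi [HKM] showed that the statement fails in general in other types.

The main theorem of Hoang [H, §1.2 and §4.3] consists of cases C and B, case D with $a\le2$ or $l=0$, and case D₀. The last of these appears only in the formulation in his introduction. His list also allows $\mathfrak l=\mathfrak h\subset\mathfrak{so}_{2n+1}$, where both sides are the coinvariant algebra by the classical theorems of Borel and Kostant.

Hoang's proof is the only one I know. It presents orbit rings through three dimension-counting inductions and deforms the presentations in flat families. A Hartogs argument then reduces surjectivity to Levi subalgebras with one general linear block. These are treated individually, by computing deformed equations and torus-fixed loci of Springer fibres. One input, the presentation for $a=1$ and $l\ge1$, is not proved there: [H, §2.2] refers to computer verification.

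### What is new

The proof below rests on one elementary induction, Proposition 2, which yields both the presentation and surjectivity. It needs no deformed generators, symplectic Pfaffians, Hartogs reduction or case-by-case fixed loci.

It also proves the missing presentation for $a=1$, and it covers case D for all $a$ and $l$. The cases with $a\ge4$ and $l\ge1$ are absent from the classification conjectured in [H, §1.2], so that list needs to be enlarged.

Several ideas are borrowed. Proposition 2 is an analogue of a type A theorem of Bergeron and Garsia [BG]. Filtering by powers of one variable is the method of [T] and [GP]. For $a\ge1$, the generators of $J$ and the argument that they lie in $I$ are Hoang's. The other inclusions in Lemma 4 go back to Kraft [Kr] and Carrell [C]. We prove all of these statements here, and use no result of [H] or [HKM].

## 2. The ideal $J$ is an annihilator

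In this section $k\ge l\ge0$ and $a\ge0$ are arbitrary. Let $\Gamma$ be the group of all signed permutations of the variables.

For $q\ge0$, let $\Delta_q$ be the determinant $\det(z_i^{\,s})$ in $\lfloor q/2\rfloor+1$ variables, where $s$ runs over the nonnegative integers $q,q-2,q-4,\dots$. It equals $\prod_{i<j}(z_i^2-z_j^2)$, multiplied by $\prod_i z_i$ when $q$ is odd. For $q<0$ put $\Delta_q=1$, in no variables. Then:

$(\ast)$ *For $q\ge0$, the polynomial $\Delta_q$ has degree $q$ in each of its variables, with leading coefficient $\pm\Delta_{q-2}$ in the remaining ones.*

Define $\Delta\in S$, of degree $d$, as the following product in disjoint sets of variables.

| | $\Delta$ | $d$ |
|---|---|---|
| $a=0$ | $\Delta_{2k-1}\,\Delta_{2l-1}$ | $k^2+l^2$ |
| $a=1$ | $\Delta_{2k}\,\Delta_{2l-1}$ | $k^2+k+l^2$ |
| $a\ge2$ | $\Delta_{2k}\,\Delta_{2l}\,\Delta_0^{\,a-2}$ | $k^2+k+l^2+l$ |

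Each factor $\Delta_0=1$ occupies one variable, so exactly $n$ variables are used. Let $M\subset S_d$ be the span of the polynomials obtained from $\Delta$ by permuting the variables. Sign changes multiply each of these by $\pm1$, so $M$ is $\Gamma$-stable. Its annihilator
$$A=A(k,l,a)=\{f\in S: f(\partial)M=0\}$$
is a homogeneous $\Gamma$-stable ideal. Here $f(\partial)$ means $f(\partial/\partial y_1,\dots,\partial/\partial y_n)$.

**Proposition 2.** $J=A$.

*Proof.* The polynomial $\Delta$ has degree less than $2k+\varepsilon$ in each variable, and each of its monomials involves exactly $k+l$ variables. So the monomial generators of $J$ lie in $A$. Next, $\Delta_q$ has the least degree among nonzero alternating polynomials in its variables whose exponents are all congruent to $q$ modulo $2$. The operator $p_{2r}(\partial)$ preserves alternation and parity and lowers the degree, so it kills $\Delta_q$. Hence it kills $\Delta$, and $J\subset A$.

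We prove equality by induction on $n+a$. For $n=0$ both ideals are zero. Suppose that $n\ge1$ and $A\ne J$.

*Step 1: if $a\in\{1,2\}$, then some element of $A\setminus J$ is odd in $y_n$.*

Both ideals are $\Gamma$-stable, so some $f\in A\setminus J$ has a definite parity in each variable. After permuting variables we are done, unless $f$ is even in every variable. Suppose that it is.

The triple $(k+1,l+a-1,0)$ has the same $n$. Its polynomial $\Delta^+=\Delta_{2k+1}\Delta_{2l+2a-3}$ is odd in every variable. Up to a nonzero scalar, $\Delta$ is obtained from $\Delta^+$ by differentiating once in each variable of the first factor (if $a=1$) or of both factors (if $a=2$). This differentiation is injective on polynomials that are odd in every variable, and $f(\partial)\Delta^+$ is such a polynomial. Thus $f(\partial)\Delta=0$ implies $f(\partial)\Delta^+=0$, and likewise after any permutation. By induction,
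$$f\in A(k+1,l+a-1,0)=(p_{2r},\,y_i^{2k+2})\subset J,$$
a contradiction.

*Step 2: the lowest coefficient.*

Write $y=y_n$. Choose $f\in A\setminus J$, required to be odd in $y$ if $a\in\{1,2\}$, that is divisible by the highest possible power $y^j$. Since $y^{2k+\varepsilon}\in J$, we have $j<2k+\varepsilon$. Write
$$f\equiv y^jg\pmod{y^{j+1}},\qquad g\in\mathbb C[y_1,\dots,y_{n-1}].$$
Select a factor $\Delta_q$ of $\Delta$ and a smaller triple as follows.

| | Range of $j$ | Factor $\Delta_q$ | Smaller triple |
|---|---|---|---|
| (i) | $j<\varepsilon$ | the last one, $\Delta_0$ | $(k,l,a-1)$ |
| (ii) | $\varepsilon\le j<2l+\varepsilon$ | the second | $(k,l-1,a)$ |
| (iii) | $2l+\varepsilon\le j<2k+\varepsilon$ | the first | $(k-1,l,a)$ |

Recall that $j$ is odd when $a\in\{1,2\}$. So (i) occurs only for $a\ge3$, and in (ii) with $a=1$ we have $j\le2l-1$. Hence $j\le q$ in every case, and the smaller triple has the same $\varepsilon$. We mark its objects with primes.

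Let $P'$ be any permutation of $\Delta'$. Placing $y$ in the selected factor and using $(\ast)$, we get an element
$$P=y^qP'+(\text{lower powers of }y)\in M.$$
The coefficient of $y^{q-j}$ in $f(\partial)P=0$ is $\frac{q!}{(q-j)!}\,g(\partial)P'$. Therefore $g\in A'$, and $A'=J'$ by induction.

*Step 3: $y^jJ'\subset J+(y^{j+1})$.*

We check the generators of $J'$. Its power sums are $p_{2r}-y^{2r}$, so they satisfy the claim. In case (i) its other generators lie in $J$.

In cases (ii) and (iii), a squarefree generator $m$ of $J'$ exists only if $a\ge1$. Then $j\ge1$ and $ym\in J$. In case (ii) the power generators of $J'$ lie in $J$.

It remains to treat $y_i^{2k-2+\varepsilon}$, for $i<n$, in case (iii). Newton's identities give $\prod_s(1-ty_s^2)\equiv1$ modulo $J$. Hence
$$\frac1{(1-ty_i^2)(1-ty^2)}\equiv\prod_{s\ne i,n}(1-ty_s^2)\pmod J.$$
Take the coefficient of $t^{k+l-1}$ and multiply by $(y_iy)^\varepsilon$. If $a=0$, the right side gives zero, since it has only $k+l-2$ factors. If $a\ge1$, it gives a combination of monomials that each involve $k+l+1$ variables. In both cases,
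$$\sum_{u+v=k+l-1}y_i^{2u+\varepsilon}\,y^{2v+\varepsilon}\in J.$$
The terms with $v<l$ have $u\ge k$ and lie in $J$. The terms with $v>l$ are divisible by $y^{2l+\varepsilon+1}$. So the remaining term satisfies
$$y_i^{2k-2+\varepsilon}y^{2l+\varepsilon}\in J+(y^{2l+\varepsilon+1}).$$
Since $j\ge2l+\varepsilon$, this proves the claim.

By Steps 2 and 3, $f=f_1+f_2$ with $f_1\in J$ and $f_2\in(y^{j+1})$. If $f$ is odd in $y$, replace $f_1$ and $f_2$ by their odd parts. Then $f_2\in A\setminus J$ contradicts the maximality of $j$. ∎

**Corollary 3.** *If $Q\supset J$ is a homogeneous $\Gamma$-stable ideal and $Q_d\ne S_d$, then $Q=J$.*

*Proof.* First, $M$ is irreducible, by Macdonald's argument [Ma]. Indeed, $\Delta$ is a product of pairwise non-proportional linear forms, each defining a reflection in $\Gamma$ that negates $\Delta$. Any polynomial negated by all these reflections is divisible by $\Delta$. So every $\Gamma$-endomorphism of $M$ rescales the generator $\Delta$, and is therefore a scalar.

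The pairing $(f,P)\mapsto f(\partial)P$ on $S_d$ is perfect and $\Gamma$-invariant. Proposition 2 gives $J_d^\perp=M$. Thus $Q_d^\perp$ is a nonzero submodule of $M$, and hence equals $M$.

Let $f\in Q_r$. If $r\le d$, then $g(\partial)f(\partial)M=0$ for every $g\in S_{d-r}$, which forces $f(\partial)M=0$. If $r>d$, this vanishing is automatic. Hence $Q\subset A=J$. ∎

## 3. A chain of ideals

Besides equivariant localization and the Leray–Hirsch theorem, we use the following classical facts.

**(F1) Normality** [KP, §§16–17; So]. Closures of very even orbits are normal. Any other orthogonal or symplectic nilpotent orbit has normal closure unless one of its minimal degenerations becomes the orthogonal degeneration $(2r,2r)>(2r-1,2r-1,1,1)$ after deleting common initial rows and columns. Each deleted column interchanges orthogonal and symplectic type.

**(F2) Even orbits** [CM; Mc, §3]. Suppose $e$ is an even nilpotent element, $h$ is the semisimple member of an $\mathfrak{sl}_2$-triple for $e$, and $L=Z_G(h)$. Then $Ge$ is birationally induced from the zero orbit of $L$, and $\mathbb C[Ge]\cong\mathbb C[G/L]$ as $G$-modules.

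**(F3) Springer fibres.** The variety $Y$ has no odd cohomology [DLP]. Its dimension is $\frac12(\dim\mathfrak z_{\mathfrak g^\vee}(e^\vee)-n)$ [Ja]. The map $\beta$ is equivariant for Springer's action of $W$, normalized to be trivial on $H^0$ [HS; Ja].

Now return to the cases of Theorem 1. Let $e$ have the Jordan type listed for $\mathbb O$. Its parts all have the same parity, so $e$ is even. Up to signs and order, the coordinates of $h\in\mathfrak h$ are
$$(2k-1,\dots,3,1;\ 2l-1,\dots,3,1)\quad\text{if }a=0,$$
$$(2k,\dots,4,2;\ 2l,\dots,4,2;\ 0^a)\quad\text{if }a\ge1.$$
So we may arrange that $\mathfrak z_{\mathfrak g}(h)=\mathfrak l$, choosing the appropriate orbit in case D₀. By (F2), $Ge=\mathbb O$ and the induction is birational.

The exceptional degeneration in (F1) requires an even part in orthogonal type, or an odd part in symplectic type. Neither occurs in cases B, C and D, and case D₀ is very even. Hence $\overline{\mathbb O}$ is normal, and $\mathbb C[\overline{\mathbb O}]=\mathbb C[\mathbb O]$.

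Let $N\subset S$ be the ideal spanned by the top-degree forms of the polynomials vanishing on the finite set $Wh$. Then $\dim S/N=|Wh|$.

**Lemma 4.** *We have $J\subset I\subset N\subset K$ and $\dim S/N=\dim H^*(Y)$.*

*Proof.* **$J\subset I$.** Every $X\in\overline{\mathbb O}$ satisfies $\operatorname{tr}X^{2r}=0$ and $X^{2k+\varepsilon}=0$. Restricting these equations to $\mathfrak h$ gives the first two kinds of generators.

If $a\ge1$, then $\mathfrak g$ is orthogonal, and the skew form $(Xu,v)$ has rank at most $2(k+l)$. Let $E$ be a set of $k+l+1$ indices. The Pfaffian of this form on the span of the weight vectors of weights $\pm y_i$, for $i\in E$, therefore vanishes. On $\mathfrak h$ this Pfaffian is a nonzero multiple of $\prod_{i\in E}y_i$.

**$I\subset N$.** Let $\widetilde N\subset\mathbb C[\mathfrak g]$ be the ideal spanned by the top-degree forms of the polynomials vanishing on the closed orbit $Gh$. This orbit contains the line $\exp(s\operatorname{ad}e)h=h-2se$. So $\widetilde N$ vanishes at $e$, and hence on $\overline{\mathbb O}$. We get a surjection
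$$\mathbb C[\mathfrak g]/\widetilde N\twoheadrightarrow\mathbb C[\overline{\mathbb O}].$$
Both sides are isomorphic to $\mathbb C[G/L]$ as $G$-modules, the left by complete reducibility and the right by (F2). The multiplicities are finite, so the surjection is bijective. Thus every homogeneous equation of $\overline{\mathbb O}$ is the top-degree form of a polynomial vanishing on $Gh\supset Wh$. Restricting to $\mathfrak h$ gives $I\subset N$.

**$N\subset K$, and the dimension.** The integer vector $h$ defines a cocharacter of $G^\vee$ whose centralizer in $\mathfrak g^\vee$ is $\mathfrak l^\vee$. This gives an action of $\mathbb C^*$ on $\mathcal B$ preserving $Y$. The fixed locus in $\mathcal B$ consists of copies of the flag variety of $\mathfrak l^\vee$, indexed by the points $x\in Wh$. Along the copy indexed by $x$, the line bundle attached to $y_i$ has weight $x_i$. Each copy meets $Y$ in exactly one point, because $e^\vee$ is regular in $\mathfrak l^\vee$.

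Since $Y$ has no odd cohomology, $H^*_{\mathbb C^*}(Y)$ is free over $\mathbb C[t]$, and its quotient by $t$ is $H^*(Y)$. By localization it has rank $|Wh|$, and it embeds in $\bigoplus_{x\in Wh}\mathbb C[t]$, with $y_i\mapsto(tx_i)_x$. In particular, $\dim H^*(Y)=|Wh|$.

If $F$ has degree $r$ and vanishes on $Wh$, then $t^rF(y/t)$ restricts to zero at every fixed point, so it is zero in $H^*_{\mathbb C^*}(Y)$. Setting $t=0$ shows that the top-degree form of $F$ lies in $K$. ∎

## 4. Proof of Theorem 1 in cases B, C and D

We apply Corollary 3 to $K$, which contains $J$ by Lemma 4.

*The ideal $K$ is $\Gamma$-stable.* It is $W$-stable by (F3), and $W=\Gamma$ in cases B and C. In case D, the element $e^\vee$ has a Jordan block of size one, so it commutes with a reflection in $O_{2n}$. This reflection preserves $Y$ and acts on $H^*(\mathcal B)$ by the diagram automorphism $y_n\mapsto-y_n$. Together with $W$, this sign change generates $\Gamma$.

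*We have $K_d\ne S_d$.* Let $\mu$ be the transpose of the Jordan type of $e^\vee$, and let $m$ be the number of its Jordan blocks of odd size. Then
$$\dim\mathfrak z_{\mathfrak g^\vee}(e^\vee)=\tfrac12\Big(\sum_i\mu_i^2\pm m\Big),$$
with the plus sign exactly when $\mathfrak g^\vee$ is symplectic [CM, §6.1]. So (F3) gives the following values.

| Case | $\mu$ | $m$ | $\dim Y$ |
|---|---|---|---|
| C | $(2k+1,2l)$ | $2k-2l+1$ | $k^2+l^2$ |
| B | $(2k+1,2l+1,1^{2a-2})$ | $2k-2l$ | $k^2+k+l^2$ |
| D, $a=1$ | $(2k+2,2l)$ | $2k-2l+2$ | $k^2+k+l^2$ |
| D, $a\ge2$ | $(2k+2,2l+1,1^{2a-3})$ | $2k-2l+2$ | $k^2+k+l^2+l$ |

In every case $\dim Y=d$; in case B this uses the hypothesis that $a=1$ or $l=0$. The $d$-th power of an ample class of $\mathcal B$ is nonzero on the $d$-dimensional projective variety $Y$. Hence $K_d\ne S_d$.

Corollary 3 gives $K=J$, so $J=I=N=K$ by Lemma 4. The image of $\beta$ has dimension $\dim S/N=\dim H^*(Y)$, so $\beta$ is surjective. ∎

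## 5. Proof of Theorem 1 in case D₀

Here $n=2l$. We reduce to case D for the triple $(l-1,l-1,1)$. Its Springer fibre $Y'$ has cohomology ring
$$R'=\mathbb C[y_1,\dots,y_{n-1}]\big/\big(p_{2r},\ y_i^{\,n-1},\ y_1\cdots y_{n-1}\big).$$
When $l=1$, the variety $Y'$ is a point and $R'=\mathbb C$.

*The cohomology.* View $\mathcal B$ as the variety of isotropic flags $F_1\subset\dots\subset F_{n-1}$ in $\mathbb C^{2n}$. The space $\ker e^\vee=\operatorname{im}e^\vee$ is isotropic of dimension $n$. The centralizer of $e^\vee$ contains a copy of $Sp_n$ acting transitively on its lines. Hence $F\mapsto F_1$ is a fibre bundle $Y\to\mathbb P^{n-1}$.

The fibre is the Springer fibre of the operator induced on $F_1^\perp/F_1$. This operator has square zero and rank $n-2$, so the fibre is $Y'$. By §4, $H^*(Y')$ is generated by Chern classes of line bundles restricted from $\mathcal B$. By Leray–Hirsch, $\beta$ is surjective and
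$$\dim S/K=n\dim R'.$$

*The intersection.* The Pfaffian adjugate $X^\#=\operatorname{Pf}(X)X^{-1}$ is a $G$-equivariant polynomial map $\mathfrak g\to\mathfrak g$. In an orthonormal basis, its off-diagonal entries are the signed sub-Pfaffians of size $2n-2$.

Since $e$ has Jordan type $(n,n)$ with $n$ even, both $e^\#$ and $e^{n-1}$ are nonzero elements of $\mathfrak g=\Lambda^2\mathbb C^{2n}$ with image in the plane $\ker e$. Such elements lie on the line $\Lambda^2\ker e$. So for some $c\ne0$, the equation $X^{n-1}=cX^\#$ holds at $e$, and hence on $\overline{\mathbb O}$. (Compare the equations in [JS].) Restricting to $\mathfrak h$ gives, for some $c'\neq0$,
$$y_i^{\,n-1}-c'\prod_{s\ne i}y_s\in I\qquad(1\le i\le n).$$

Setting $y_n=0$ in these relations and in the power sums shows that $S/(I+(y_n))$ is a quotient of $R'$. Since $y_n^n\in I$, filtering by powers of $y_n$ gives
$$\dim S/I\le n\dim R'=\dim S/K.$$
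As $I\subset K$ by Lemma 4, we conclude that $I=K$. ∎

**Remark.** The restriction in case B is necessary. For $\mathfrak g=\mathfrak{so}_{2n+1}$ with $a\ge2$ and $l\ge1$, Lemma 4 holds with the same proof. The set $Wh$ is the same as in case D, so $I=N=J$. But $S/J$ is nonzero in degree $d=\dim Y+l>\dim Y$, so no graded isomorphism with $H^*(Y)$ exists.

## References

[BG] N. Bergeron and A. M. Garsia, *On certain spaces of harmonic polynomials*, Contemp. Math. 138 (1992), 51–86.

[C] J. B. Carrell, *Orbits of the Weyl group and a theorem of DeConcini and Procesi*, Compositio Math. 60 (1986), 45–52.

[CM] D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[DLP] C. De Concini, G. Lusztig and C. Procesi, *Homology of the zero-set of a nilpotent vector field on a flag manifold*, J. Amer. Math. Soc. 1 (1988), 15–34.

[DP] C. De Concini and C. Procesi, *Symmetric functions, conjugacy classes and the flag variety*, Invent. Math. 64 (1981), 203–219.

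[GP] A. M. Garsia and C. Procesi, *On certain graded $S_n$-modules and the $q$-Kostka polynomials*, Adv. Math. 94 (1992), 82–138.

[H] D. K. Hoang, *Hikita conjecture for classical Lie algebras*, arXiv:2409.13914.

[Hi] T. Hikita, *An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane*, Int. Math. Res. Not. (2017), 2538–2561.

[HKM] D. K. Hoang, V. Krylov and D. Matvieievskyi, *Around Hikita–Nakajima conjecture for nilpotent orbits and parabolic Slodowy varieties*, arXiv:2410.20512.

[HS] R. Hotta and T. A. Springer, *A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups*, Invent. Math. 41 (1977), 113–127.

[Ja] J. C. Jantzen, *Nilpotent orbits in representation theory*, in *Lie Theory*, Progr. Math. 228, Birkhäuser, 2004.

[JS] B. Johnson and E. Sommers, *Equations for some nilpotent varieties*, Int. Math. Res. Not. (2020).

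[KP] H. Kraft and C. Procesi, *On the geometry of conjugacy classes in classical groups*, Comment. Math. Helv. 57 (1982), 539–602.

[Kr] H. Kraft, *Conjugacy classes and Weyl group representations*, Astérisque 87–88 (1981), 191–205.

[Ma] I. G. Macdonald, *Some irreducible representations of Weyl groups*, Bull. London Math. Soc. 4 (1972), 148–150.

[Mc] W. McGovern, *Rings of regular functions on nilpotent orbits and their covers*, Invent. Math. 97 (1989), 209–217.

[So] E. Sommers, *Normality of very even nilpotent varieties in $D_{2l}$*, Bull. London Math. Soc. 37 (2005), 351–360.

[T] T. Tanisaki, *Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups*, Tôhoku Math. J. 34 (1982), 575–585.
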